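\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\df}{\mathsf{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Singular metrics and their determinants]{The determinant of a singular Hermitian metric and Chern--Weil formulae for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

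\begin{document}

\begin{abstract}
For a Griffiths semipositive singular Hermitian metric on a vector bundle over a compact K\"ahler manifold, we prove that the metric is $\I$-good if and only if its determinant is. Thus the class of metrics for which the non-pluripolar Chern--Weil formula holds is detected by a single line bundle, and is closed under tensor products, Schur powers and quotients. The proof gives a two-sided estimate that is valid for arbitrary singularities. On a projective manifold we also show that the Lelong numbers of the determinant are computed by the orders of growth of rational sections, and that these orders determine the Chern--Weil integrals of an $\I$-good metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
Let $E$ be a holomorphic vector bundle of rank $r$ on a compact K\"ahler manifold $X$ of dimension $n$, and let $h$ be a singular Hermitian metric on $E$. A basic problem, going back to Mumford's work on automorphic bundles \cite{Mum}, is to decide when the Chern--Weil integrals of $h$ have an algebraic meaning. For a semipositively curved line bundle the answer is due to Darvas and Xia \cite{DX22,DX24}. The non-pluripolar mass of the curvature is at most the volume defined by the multiplier ideals, the inequality can be strict, and the metrics of positive mass for which equality holds are the limits of those with analytic singularities. Such metrics are called \emph{$\I$-good}.

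Xia \cite{Xia} extended this theory to Griffiths semipositive vector bundles. He calls $h$ $\I$-good if the induced metric on $\cO(1)$ over the projective bundle is, and proves a Chern--Weil formula for these metrics. He also shows that a tensor product of $\I$-good \emph{line} bundles is $\I$-good. In higher rank the definition is badly suited to linear algebra, since the projective bundle of $E\otimes E'$ or of $\Lambda^2E$ is not built from those of $E$ and $E'$. As far as we know, it has remained open whether $\I$-good bundles are closed under tensor operations, and even whether the determinant of an $\I$-good bundle is $\I$-good.

\medskip
We settle this problem by showing that the determinant alone decides whether a metric is $\I$-good. The full statements are Theorems \ref{thmmain} and \ref{thmops}. In terms of dimensions of spaces of sections, they contain the following.

\begin{theorem*}
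Let $h$ be a Griffiths semipositive singular Hermitian metric on $E$, finite almost everywhere, and let $Y$ be the bundle of lines in $E^{\vee}$. Suppose that
\begin{equation}\label{eqA}
\lim_{k\to\infty}\frac{n!}{k^n}\,h^0\big(X,(\det E)^{k}\otimes\I((\det h)^k)\big)=\int_X\langle c_1(\det E,\det h)^n\rangle \tag{A}
\end{equation}
and that this number is positive. Then
\begin{equation}\label{eqB}
\lim_{k\to\infty}\frac{(n+r-1)!}{k^{n+r-1}}\,h^0\big(Y,\cO(k)\otimes\I(h_{\cO(1)}^k)\big)=\int_Y\langle c_1(\cO(1),h_{\cO(1)})^{n+r-1}\rangle , \tag{B}
\end{equation}
and the corresponding formula holds for every Schur power and every quotient bundle of $E$. Conversely, if \eqref{eqB} holds for $E$ and its two sides are positive, then \eqref{eqA} holds.
\end{theorem*}

No assumption is made on the set where $h$ is singular; it may be dense. The result is also quantitative: for all metrics, $\I$-good or not, the distances of $h$ and of $\det h$ from analytic singularities are comparable, with a constant that does not depend on the semipositive metric $h$.

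When $X$ is projective we identify the algebraic data behind these formulae. Along any divisor over $X$, the rational sections of $E^\vee$ are filtered by their order of growth. We prove that the total weight of this filtration is the Lelong number of $\det h$ (Theorem \ref{thmNA}), and deduce that two $\I$-good metrics with the same filtrations have the same Chern--Weil integrals (Corollary \ref{corgrowth}).

\medskip
The main construction is the \emph{determinant of a Finsler metric} (Section \ref{secdet}). The multiplier ideals of $h$ give algebraic approximations to $h$, but these are norms of Fubini--Study type built from $\Sym^kE$, and they are not Hermitian. We attach to such a norm the least determinant of a Hermitian form that dominates it. Invariant theory shows that this is again a function with analytic singularities, and linear algebra shows that it controls the error of the approximation on every vector of the fibre at once.

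\medskip
\subsubsection*{Comparison to other works}
The closest work is \cite{Xia}, from which we take the notion of an $\I$-good bundle and the sheaves $\cE_k$ of Section \ref{secdet}. It was motivated by mixed Shimura varieties, where the natural metrics are not good in Mumford's sense \cite{BKK}. Chern--Weil formulae for line bundles in that setting were also proved by Botero, Burgos Gil, Holmes and de Jong \cite{BBHJ}. For a direct sum of line bundles, our criterion is a form of the product and cancellation theorems of \cite{Xia}; what is new is the case of metrics that cannot be diagonalised holomorphically. The rank one theory that we use is that of \cite{DDL21,DX22,DX24}, presented systematically in \cite{XiaBook}. In particular, the comparison of two potentials up to a small multiple of a third comes from \cite[Lemma 4.3]{DDL21}.

Other theories of Chern and Segre currents \cite{LRRS,LRSW,AL} keep the mass on the singular set, and restrict either the size of that set or the type of the singularities. Local approximations of singular metrics that preserve Griffiths semipositivity are constructed in \cite{Eq26}. We never replace a Finsler metric by a positively curved Hermitian one, which is globally impossible in general in view of the counterexamples to Griffiths' conjecture \cite{DuXie,OAI}. Only the determinant is needed. The extremal Hermitian form in its definition is a version of John's ellipsoid \cite{John}, and the comparison between minimal norms and invariant polynomials is classical \cite{KN}; see \cite{Bur} for its use in the theory of heights.

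The filtration by orders of growth was studied by Berndtsson \cite{Ber} for rotation invariant metrics over a disc, where convexity in the radial variable is available. Theorem \ref{thmNA} requires no symmetry, and its proof uses semistable reduction instead.

\medskip
\subsubsection*{Organisation of the paper}
Section \ref{secback} collects the facts that we need on quasi-plurisubharmonic functions, and puts $\I$-goodness in a quantitative form. Section \ref{secdet} constructs the Fubini--Study approximants and their determinants. The main estimates are proved in Section \ref{secest}, and the Lelong numbers of the determinant are computed in Section \ref{secNA}. The main results are assembled in Section \ref{secmain} and applied to Chern--Weil integrals in Section \ref{secCW}.

\subsection*{Notation}
Manifolds are connected, $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and quasi-psh functions are not identically $-\infty$. We write $\theta_u=\theta+dd^cu$. Products of currents are non-pluripolar \cite{BEGZ}; outside the introduction we drop the brackets $\langle\cdot\rangle$. The multiplier ideal $\I(u)$ consists of the germs $f$ with $|f|^2e^{-u}\in L^1_{\mathrm{loc}}$. Inequalities involving differences of quasi-psh functions are understood almost everywhere, and $O(1)$ denotes a bounded function.

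A \emph{divisor over} $X$ is a prime divisor $D$ on a smooth modification of $X$. Its log discrepancy is $A(D)$, and $\nu_D(u)$ is the generic Lelong number of the pullback of $u$ along $D$, normalised so that $\nu_D(\log|f|^2)=\ord_Df$. Lelong numbers are unchanged by bounded terms, and we use them for any function that is quasi-psh up to $O(1)$.

\section{Background}\label{secback}

In Sections \ref{secmult}--\ref{secdefect}, $(M,\omega)$ is a compact K\"ahler manifold of dimension $m$. For the theorems of Siu, Skoda, Nadel and Demailly used below we refer to \cite{Dem}.

\subsection{Multiplier ideals}\label{secmult}

\begin{definition}
A function $u$ on $M$ is \textbf{of analytic type} if there are $c\in\mathbb{Q}_{>0}$ and a nonzero coherent ideal $\mathfrak a$ such that locally $u=c\log\sum_j|f_j|^2+O(1)$, where the $f_j$ generate $\mathfrak a$. We then write $u=c\log|\mathfrak a|^2+O(1)$.
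\end{definition}

It is enough to have such expressions locally with a common $c$, since the integral closures of the local ideals then agree on overlaps. A function of analytic type is quasi-psh up to $O(1)$, by the usual gluing of the local expressions with a partition of unity.

For $u$ quasi-psh and $c>0$, Demailly's approximation theorem gives, at every point,
\begin{equation}\label{eqDem}
cu\le\log|\I(cu)|^2+O(1).
\end{equation}
We use this in two ways. First, for each $k\in\mathbb N$ there is $u_k=\frac1k\log|\I(ku)|^2+O(1)$ with
\begin{equation}\label{eqapprox}
u\le u_k,\qquad e^{k(u_k-u)}\in L^1(M).
\end{equation}
Second, if $w$ is quasi-psh and $\I(cw)\subset\I(cu)$, then $e^{c(w-u)}\in L^1(M)$.

\begin{lem}\label{lemLelong}
If $u,w$ are quasi-psh and $e^{c(w-u)}\in L^1(M)$, then $\nu_D(w)\ge\nu_D(u)-A(D)/c$ for every divisor $D$ over $M$.
\end{lem}

\begin{proof}
Near a very general point of $D=\{t=0\}$, Siu's theorem gives $u\le\nu_D(u)\log|t|^2+O(1)$ and $w=\nu_D(w)\log|t|^2+w'$, where $w'$ is quasi-psh with Lelong number zero at that point. Hence $|t|^{2\beta}e^{cw'}$ is locally integrable for $\beta=c(\nu_D(w)-\nu_D(u))+A(D)-1$. By Skoda's theorem every power of $e^{-w'}$ is integrable near the point. H\"older's inequality shows that $|t|^{2\beta/q}$ is locally integrable for all $q>1$, so $\beta\ge-1$.
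\end{proof}

\subsection{$\I$-good potentials}

Let $\theta$ be a smooth closed real $(1,1)$-form and $u\in\PSH(M,\theta)$. Put
\[
P_\theta[u]_{\I}=\sup\{w\in\PSH(M,\theta): w\le0,\ \I(cw)\subset\I(cu)\text{ for all }c>0\}.
\]
This is a $\theta$-psh function with the same multiplier ideals as $u$ at all exponents \cite[Section 2]{DX22}. We call
\[
\ell_\theta(u)=\int_M\theta_{P_\theta[u]_{\I}}^m-\int_M\theta_u^m\ \ge 0
\]
the \textbf{loss of mass} of $u$.

\begin{definition}
A quasi-psh function $u$ is \textbf{$\I$-good} if $\ell_\eta(u)=0$ for a K\"ahler form $\eta$ with $u\in\PSH(M,\eta/2)$.
\end{definition}

The following known results will be used. By (5), the definition does not depend on $\eta$, and agrees with that of \cite{Xia} in any class where $u$ has positive mass.

\begin{thm}\label{thmknown}
Let $u\in\PSH(M,\theta)$.
\begin{enumerate}
\item \textup{(\cite{WN}, \cite[Theorem 1.1]{DDL18})} If $u_j,w_j\in\PSH(M,\theta^j)$ and $w_j\le u_j+O(1)$ for $1\le j\le m$, then $\int_M\theta^1_{w_1}\wedge\dots\wedge\theta^m_{w_m}\le\int_M\theta^1_{u_1}\wedge\dots\wedge\theta^m_{u_m}$.
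\item \textup{(\cite[Lemma 4.3]{DDL21})} Let $u\le w\in\PSH(M,\theta)$ and $\int\theta_u^m>0$. If $b>1$ and $b^m(\int\theta_w^m-\int\theta_u^m)<\int\theta_w^m$, then $\chi+(b-1)w\le bu$ for some $\chi\in\PSH(M,\theta)$.
\item \textup{(\cite[Section 3]{DX24})} If $\theta_u$ is a K\"ahler current, Demailly's approximation gives $\theta$-psh functions $w_j\ge u$ of analytic type with $\int\theta_{w_j}^m\to\int\theta_{P_\theta[u]_\I}^m$.
\item \textup{(\cite[Theorem 1.1]{DX24})} If $\theta$ is the Chern form of a smooth metric on a line bundle $L$, then $m!\,k^{-m}h^0(M,L^k\otimes\I(ku))\to\int\theta^m_{P_\theta[u]_\I}$.
\item \textup{(\cite[Section 1]{Xia}, \cite[Chapter 7]{XiaBook})} If $\int\theta_u^m>0$ and $\eta$ is a K\"ahler form, then $\ell_\theta(u)=0$ if and only if $\ell_{\theta+\eta}(u)=0$.
\end{enumerate}
\end{thm}

\subsection{The defect}\label{secdefect}

Masses on two manifolds of different dimensions are hard to compare directly. We replace them by a quantity defined through pointwise inequalities.

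\begin{definition}
The \textbf{defect} $\df_\omega(u)$ of a quasi-psh function $u$ is the infimum of the $\varepsilon>0$ for which there are $u'$ of analytic type and $\chi\in\PSH(M,\omega)$ with
\[
u'+\varepsilon\chi\le u\le u'.
\]
\end{definition}

Bounded errors in these inequalities can be absorbed into $u'$ and $\chi$. Taking $u'$ constant shows that $\df_\omega(u)\le B$ if $u\in\PSH(M,B\omega)$. Changing $\omega$ changes the defect by a factor that is bounded above and below independently of $u$.

\begin{lem}\label{lemmax}
Let $u$ be quasi-psh and $\varepsilon>\df_\omega(u)$. There are $\chi\in\PSH(M,\omega)$ and $c_0>0$ such that
\[
w+\varepsilon\chi\le u+O(1)
\]
for every quasi-psh $w$ satisfying $\nu_D(w)\ge\nu_D(u)-A(D)/c_0$ for all $D$. In particular, this holds if $e^{c(w-u)}\in L^1(M)$ for some $c\ge c_0$.
\end{lem}

\begin{proof}
Choose $\varepsilon'<\varepsilon$, $u'$ of analytic type and $\chi'\in\PSH(M,\omega)$ with $u'+\varepsilon'\chi'\le u\le u'$. Choose $B>0$ with $u\in\PSH(M,B\omega)$ and $\tau\in(0,1)$ with $\varepsilon'+\tau B\le\varepsilon$. On a log resolution of its ideal, $u'=\sum_ia_i\log|\sigma_i|^2+O(1)$, where $a_i>0$ and the $\sigma_i$ are the canonical sections of finitely many prime divisors $D_i$. Take $c_0\ge A(D_i)/(\tau a_i)$ for all $i$.

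Since $\nu_{D_i}(u)\ge a_i$, the hypothesis gives $\nu_{D_i}(w)\ge(1-\tau)a_i$. By Siu's decomposition, $w-(1-\tau)\sum_ia_i\log|\sigma_i|^2$ is quasi-psh on the resolution, hence bounded above. Therefore
\[
w\le u'-\tau u'+O(1)\le u-\varepsilon'\chi'-\tau u+O(1),
\]
and we take $\chi=(\varepsilon'\chi'+\tau u)/\varepsilon$. The last assertion follows from Lemma \ref{lemLelong}.
\end{proof}

\begin{lem}\label{lemsum}
For quasi-psh $u,w$ and $a\in\mathbb{Q}_{>0}$, we have $\df_\omega(au)=a\,\df_\omega(u)$ and
\[
\df_\omega(u)\le\df_\omega(u+w)\le\df_\omega(u)+\df_\omega(w).
\]
\end{lem}

\begin{proof}
The equality and the second inequality follow from the definition. Let $\varepsilon>\df_\omega(u+w)$ and let $u_k$ be as in \eqref{eqapprox}. For large $k$, Lemma \ref{lemmax} applied to $u+w$ gives $u_k+w+\varepsilon\chi\le u+w+O(1)$. Cancelling $w$ gives $\df_\omega(u)\le\varepsilon$.
\end{proof}

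\begin{prop}\label{propmass}
Let $V=\int_M\omega^m$. For $u\in\PSH(M,\omega/2)$ we have
\begin{equation}\label{eqmass}
\frac{1}{m2^m}\,\frac{\ell_\omega(u)}{V}\le\df_\omega(u)\le2\Big(\frac{\ell_\omega(u)}{V}\Big)^{1/m}.
\end{equation}
In particular, a quasi-psh function is $\I$-good if and only if its defect vanishes. In that case $\ell_\theta(u)=0$ for every $\theta$ with $u\in\PSH(M,\theta)$.
\end{prop}

\begin{proof}
Let $u\in\PSH(M,\theta)$, $w=P_\theta[u]_\I$ and $\varepsilon>\df_\omega(u)$. Since $e^{c(w-u)}\in L^1$ for all $c$, Lemma \ref{lemmax} gives $w+\varepsilon\chi\le u+O(1)$. By Theorem \ref{thmknown}(1) and multilinearity,
\[
\int_M\theta_w^m\le\int_M(\theta_w+\varepsilon\omega_\chi)^m\le\int_M(\theta_u+\varepsilon\omega)^m .
\]
If the defect vanishes we let $\varepsilon\to0$ and get the last assertion. For $\theta=\omega$ we get $\ell_\omega(u)\le((1+\varepsilon)^m-1)V$, which gives the first inequality in \eqref{eqmass} because $\df_\omega(u)\le1/2$.

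For the second, take $w_j$ as in Theorem \ref{thmknown}(3) with $\theta=\omega$. Write $V_j=\int\omega_{w_j}^m$ and $V_0=\int\omega_u^m$, so that $V_j\ge V_0\ge2^{-m}V$. If $b>1$ and $b^m(V_j-V_0)<V_j$, Theorem \ref{thmknown}(2) gives
\[
w_j+b^{-1}(\chi-\sup w_j)\le u\le w_j .
\]
Hence $\df_\omega(u)\le((V_j-V_0)/V_j)^{1/m}$, and $V_j-V_0\to\ell_\omega(u)$.
\end{proof}

\subsection{Singular metrics on vector bundles}\label{secmetrics}

Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, a vector bundle $E$ of rank $r$, and a smooth Hermitian metric $g_0$ on $F=E^\vee$. Let $p:Y\to X$ be the bundle of lines in $F$, so that $p_*\cO(k)=\Sym^kE$. From now on $\theta$ is the Chern form of $\cO(1)$ defined by $g_0$. We fix $A_0$ such that $\theta+(A_0-1)p^*\omega$ is K\"ahler, and put
\[
\Omega=\theta+A_0p^*\omega\ \ge p^*\omega .
\]
A singular metric $h$ on $E$ is described through its dual $g$, a family of positive semidefinite Hermitian forms on the fibres of $F$. We write $g(v)=|v|_g^2$.

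\begin{definition}
Let $B\ge0$. The metric $h$ has \textbf{curvature at least $-B\omega$} if $\det g\not\equiv0$ and $\log g(v)+B\rho(x)$ is psh on the total space of $F$ for each local potential $\rho$ of $\omega$. It is \textbf{quasi-positive} if this holds for some $B$, and \textbf{Griffiths semipositive} if it holds for $B=0$. We put
\[
\varphi_h(x,[v])=\log\frac{g(v)}{g_0(v)}\quad\text{on }Y,\qquad \delta_h=\log\frac{\det g}{\det g_0}\quad\text{on }X .
\]
Following \cite{Xia}, a quasi-positive metric $h$ is \textbf{$\I$-good} if $\varphi_h$ is.
\end{definition}

In a local frame, $e^{B\rho}g$ is the decreasing limit of its convolutions, which are smooth metrics of seminegative Griffiths curvature \cite{BP,Raufi}. It follows that direct sums, tensor products, Schur powers and determinants of quasi-positive (resp.\ semipositive) metrics are again quasi-positive (resp.\ semipositive). In particular
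\begin{equation}\label{eqcurv}
\varphi_h\in\PSH(Y,\theta+Bp^*\omega),\qquad\delta_h\in\PSH(X,C_0\omega),
\end{equation}
where $C_0$ depends only on $B$ and the fixed data $(X,\omega,E,g_0)$.

In Sections \ref{secdet}--\ref{secNA} we fix $h$ with curvature at least $-B\omega$, and write $\varphi=\varphi_h$ and $\delta=\delta_h$. After multiplying $g$ by a constant we may assume that $g\le g_0$. All eigenvalues of $g$ with respect to $g_0$ then lie in $[0,1]$, and so
\begin{equation}\label{eqnorm}
p^*\delta\le\varphi\le0 .
\end{equation}

\section{Fubini--Study approximants and their determinants}\label{secdet}

\subsection{The approximants}

Consider the coherent sheaves
\[
\cE_k=p_*\big(\cO(k)\otimes\I(k\varphi)\big)\subset\Sym^kE .
\]
Their local sections are functions on $F$ that are homogeneous polynomials of degree $k$ on each fibre.

\begin{lem}\label{lemgen}
The map $p^*\cE_k\to\cO(k)\otimes\I(k\varphi)$ is surjective.
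\end{lem}

\begin{proof}
Write $\I(j)=\cO(j)\otimes\I(k\varphi)$. Over a small coordinate ball $U$, the manifold $p^{-1}(U)\cong U\times\mathbb P^{r-1}$ is weakly pseudoconvex and K\"ahler, with canonical bundle $\cO(-r)$. For $l\ge k+1$ and $C$ large, the weight $k\varphi+C|x|^2$ defines a metric on $\cO(l)$ whose curvature dominates a K\"ahler form, by \eqref{eqcurv}. Nadel's vanishing theorem gives
\[
R^ip_*\I(j)=0\qquad(i>0,\ j\ge k-r+1).
\]
The Koszul complex
\[
0\to p^*\Lambda^rE\otimes\I(j+1-r)\to\dots\to p^*E\otimes\I(j)\to\I(j+1)\to0
\]
is exact, so $E\otimes p_*\I(j)\to p_*\I(j+1)$ is surjective for all $j\ge k$. For large $j$ the sheaf $\I(j)$ is generated by $p_*\I(j)$, by the theorem of Grauert and Remmert. It is then generated by $\Sym^{j-k}E\otimes\cE_k$, which is the claim.
\end{proof}

Choose a finite open cover $\{U_\alpha\}$ of $X$, generators $s_{\alpha j}$ of $\cE_k$ near $\overline{U}_\alpha$, and a partition of unity $\{\rho_\alpha\}$ subordinate to the cover.

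\begin{definition}
The $k$-th \textbf{Fubini--Study approximant} of $g$ is
\[
N_k(v)=C_k\Big(\sum_\alpha\rho_\alpha(x)\sum_j|s_{\alpha j}(v)|^2\Big)^{1/k}\qquad(v\in F_x),
\]
and its potential is $\psi_k=\log(N_k/g_0)$, a function on $Y$.
\end{definition}

By Lemma \ref{lemgen}, $\psi_k=\frac1k\log|\I(k\varphi)|^2+O(1)$. By \eqref{eqDem} we can choose the constant $C_k$ so that
\begin{equation}\label{eqNk}
g\le N_k\ \text{ everywhere},\qquad e^{k(\psi_k-\varphi)}\in L^1(Y).
\end{equation}
For any local generators $s_j$ of $\cE_k$, the function $N_k^k$ is locally bounded above and below by constant multiples of $\sum_j|s_j|^2$.

\subsection{The determinant of a Finsler metric}

Let $(V,g_0)$ be a Hermitian vector space of dimension $r$. Let $N:V\to[0,\infty)$ be continuous, with $N(tv)=|t|^2N(v)$ for $t\in\C$. We do not assume that $N$ is convex.

\begin{definition}
The \textbf{determinant} of $N$ is
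\[
\Det N=\inf\Big\{\frac{\det G}{\det g_0}:\ G\text{ a positive definite Hermitian form with }N\le G\Big\}.
\]
\end{definition}

This is increasing in $N$, satisfies $\Det(aN)=a^r\Det N$ for $a>0$, and is the usual determinant when $N$ is Hermitian.

\begin{lem}\label{lemlin}
Let $g$ be a positive definite Hermitian form with $g\le N$, and put $R=\log\sup_{v\neq0}N(v)/g(v)$. Then
\[
R\le\log\Det N-\log\Det g\le rR .
\]
\end{lem}

\begin{proof}
For the upper bound take $G=e^Rg$. If $G\ge N$, all eigenvalues of $G$ with respect to $g$ are at least $1$ and the largest is at least $e^R$. This gives the lower bound.
\end{proof}

Now let $V=\C^r$ with its standard metric, and let $W$ be the space of $l$-tuples $s=(s_1,\dots,s_l)$ of homogeneous polynomials of degree $k$ on $V$. The group $\SL_r(\C)$ acts by $s\mapsto s\circ\gamma$. The \emph{null cone} is the set of $s$ whose orbit closure contains $0$. By Hilbert's theorem it is the common zero set of finitely many homogeneous invariants $I_1,\dots,I_b$. After taking powers we may assume that they have the same degree $d>0$.

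\begin{lem}\label{lemGIT}
Put $N_s=(\sum_j|s_j|^2)^{1/k}$. There is a constant $C$ such that, for all $s\in W$,
\[
C^{-1}\Big(\sum_a|I_a(s)|^2\Big)^{r/kd}\le\Det N_s\le C\Big(\sum_a|I_a(s)|^2\Big)^{r/kd}.
\]
\end{lem}

\begin{proof}
Give $W$ the norm $\|s\|=\max_{|v|=1}(\sum_j|s_j(v)|^2)^{1/2}$. Any positive definite form is $G(v)=t|\gamma^{-1}v|^2$ with $t>0$ and $\gamma\in\SL_r(\C)$. It has determinant $t^r$, and it dominates $N_s$ exactly when $t\ge\|s\circ\gamma\|^{2/k}$. Thus $\Det N_s=\|s_0\|^{2r/k}$, where $s_0$ is a vector of least norm in the orbit closure of $s$.

The vector $s_0$ belongs to the closed cone
\[
\mathcal M=\{s'\in W:\|s'\circ\gamma\|\ge\|s'\|\text{ for all }\gamma\},
\]
which meets the null cone only at $0$. By compactness of the unit sphere and homogeneity, $\|s'\|^{2d}$ and $\sum_a|I_a(s')|^2$ are comparable on $\mathcal M$. Finally, $I_a(s_0)=I_a(s)$.
\end{proof}

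Applying the construction to each fibre of $F$, we define
\[
\delta_k(x)=\log\Det\big(N_k|_{F_x}\big),\qquad R_k(x)=\sup_{Y_x}(\psi_k-\varphi),
\]
the latter at the points where $\delta(x)>-\infty$.

\begin{prop}\label{propdet}
The function $\delta_k$ is of analytic type, and
\begin{equation}\label{eqsandwich}
0\le R_k\le\delta_k-\delta\le rR_k .
\end{equation}
More precisely, if $s=(s_j)$ generates $\cE_k$ over an open set on which $F$ is trivialised, then locally on that set
\begin{equation}\label{eqinv}
\delta_k=\frac{r}{kd}\log\sum_a|I_a(s)|^2+O(1).
\end{equation}
\end{prop}

\begin{proof}
The inequalities follow from \eqref{eqNk} and Lemma \ref{lemlin}, and \eqref{eqinv} follows from Lemma \ref{lemGIT}. The functions $I_a(s)$ are holomorphic, and they do not all vanish identically because $\delta_k\ge\delta$. On a finite cover we may use a common degree $d$, so $\delta_k$ is of analytic type.
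\end{proof}

\section{Estimates for the defect}\label{secest}

This section proves the following comparison.

\begin{prop}\label{propmain}
There is a constant $C$, depending only on $B$ and on the fixed data $(X,\omega,E,g_0,\Omega)$, such that
\[
\df_\Omega(\varphi)\le\df_\omega(\delta)\le C\,\df_\Omega(\varphi).
\]
\end{prop}

\subsection{Preliminaries}

Let $x$ be a point with $\delta(x)>-\infty$. Write $\mu_x$ and $\mu^0_x$ for the Fubini--Study probability measures on $Y_x$ defined by $g$ and $g_0$. Diagonalising $g$ with respect to $g_0$, and then using \eqref{eqnorm}, we find
\begin{equation}\label{eqdensity}
\mu_x=e^{\delta(x)-r\varphi}\mu^0_x\le e^{-(r-1)\delta(x)}\mu_x^0 .
\end{equation}

\begin{lem}\label{lemmean}
There is a constant $\kappa$, depending only on $r$, such that every $\psi\in\PSH(Y_x,\theta|_{Y_x})$ satisfies
\[
\sup_{Y_x}(\psi-\varphi)\le\int_{Y_x}(\psi-\varphi)\,d\mu_x+\kappa .
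\]
\end{lem}

\begin{proof}
A $g$-orthonormal basis of $F_x$ identifies $(Y_x,\theta_\varphi|_{Y_x})$ with the standard $(\mathbb P^{r-1},\omega_{\mathrm{FS}})$, and $\psi-\varphi$ with an $\omega_{\mathrm{FS}}$-psh function. Such functions with supremum zero form a compact subset of $L^1$.
\end{proof}

It is here that we use that $g$ is Hermitian: the constant $\kappa$ does not deteriorate as $g$ degenerates.

\begin{lem}\label{lemsup}
There is a constant $C_1$, depending only on the fixed data, such that for every $\chi\in\PSH(Y,\Omega)$ the function $m_\chi(x)=\sup_{Y_x}\chi$ belongs to $\PSH(X,C_1\omega)$.
\end{lem}

\begin{proof}
Since $p$ is proper, $m_\chi$ is upper semicontinuous, and it is not identically $-\infty$. Cover $X$ by finitely many balls near whose closures $F$ is trivialised. The constant sections $\sigma_v(x)=(x,[v])$ satisfy $\sigma_v^*\Omega\le C_1\omega$ uniformly in $[v]\in\mathbb P^{r-1}$. So on each ball $m_\chi$ is the supremum of the functions $\chi\circ\sigma_v$, each of which is $C_1\omega$-psh or identically $-\infty$.
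\end{proof}

\subsection{Strategy of the proof of Proposition \ref{propmain}}

By \eqref{eqsandwich}, the error $\delta_k-\delta$ on $X$ is comparable to the largest value $R_k$ of the error $\psi_k-\varphi$ on a fibre. By Lemma \ref{lemmean}, that largest value is bounded by an average. Averaging the integrability in \eqref{eqNk} shows that $\delta_k$ approximates $\delta$ as well as Demailly's own approximants do (Lemma \ref{lemint}). Lemma \ref{lemmax} then applies to $\delta_k$ on $X$ and to $\psi_k$ on $Y$. We pull back the first of the resulting inequalities in Proposition \ref{proplow}, and average the second in Proposition \ref{propup}.

\subsection{From the determinant to the metric}

\begin{lem}\label{lemint}
There is $a>0$, independent of $k$, such that $e^{ak(\delta_k-\delta)}\in L^1(X)$ for all $k$.
\end{lem}

\begin{proof}
The function $\log N_k$ is psh on each fibre of $F$, so Lemma \ref{lemmean} applies to $\psi_k$. Together with Jensen's inequality and \eqref{eqdensity}, it gives
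\[
e^{kR_k(x)}\le e^{k\kappa}\int_{Y_x}e^{k(\psi_k-\varphi)}d\mu_x\le e^{k\kappa-(r-1)\delta(x)}\int_{Y_x}e^{k(\psi_k-\varphi)}d\mu^0_x .
\]
By \eqref{eqNk} and Fubini's theorem, $e^{kR_k+(r-1)\delta}\in L^1(X)$. By Skoda's theorem there is $q>1$, independent of $k$, with $e^{-(r-1)\delta/(q-1)}\in L^1(X)$. H\"older's inequality gives
\[
\int_Xe^{kR_k/q}\omega^n\le\Big(\int_Xe^{kR_k+(r-1)\delta}\omega^n\Big)^{1/q}\Big(\int_Xe^{-(r-1)\delta/(q-1)}\omega^n\Big)^{1-1/q}<\infty .
\]
By \eqref{eqsandwich} we can take $a=1/(qr)$.
\end{proof}

\begin{prop}\label{proplow}
Let $\varepsilon>\df_\omega(\delta)$. For every large $k$ there is $\chi\in\PSH(X,\omega)$ such that
\begin{equation}\label{eqconf}
e^{\varepsilon\chi(x)}N_k(v)\le g(v)\le N_k(v)
\end{equation}
for almost every $x\in X$ and all $v\in F_x$. In particular, $\df_\Omega(\varphi)\le\df_\omega(\delta)$.
\end{prop}

\begin{proof}
By Proposition \ref{propdet}, $\delta_k$ is quasi-psh up to $O(1)$. Lemmas \ref{lemint} and \ref{lemmax} give $\delta_k+\varepsilon\chi\le\delta$ for large $k$, after subtracting a constant from $\chi$. By \eqref{eqsandwich} we get $R_k\le-\varepsilon\chi$, which is \eqref{eqconf}. In terms of potentials it reads $\psi_k+\varepsilon p^*\chi\le\varphi\le\psi_k$. Here $\psi_k$ is of analytic type, and $p^*\chi\in\PSH(Y,\Omega)$ because $\Omega\ge p^*\omega$.
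\end{proof}

\subsection{From the metric to the determinant}

\begin{prop}\label{propup}
We have $\df_\omega(\delta)\le r(C_0+C_1)\,\df_\Omega(\varphi)$.
\end{prop}

\begin{proof}
Let $\varepsilon>\df_\Omega(\varphi)$. By \eqref{eqNk} and Lemma \ref{lemmax} on $Y$, for large $k$ there is $\chi\in\PSH(Y,\Omega)$ with $\psi_k-\varphi\le-\varepsilon\chi$. Since $\Omega$ and $\theta$ agree on the fibres, Lemma \ref{lemmean} applies to both $\psi_k$ and $\chi$ for almost every $x$. For $\psi_k$ it gives
\[
R_k(x)\le\kappa-\varepsilon\int_{Y_x}\chi\,d\mu_x .
\]
For $\chi$ it gives, together with both inequalities in \eqref{eqnorm},
\[
\int_{Y_x}\chi\,d\mu_x\ge\sup_{Y_x}(\chi-\varphi)-\kappa+\int_{Y_x}\varphi\,d\mu_x\ge m_\chi(x)-\kappa+\delta(x).
\]
Combining these with \eqref{eqsandwich}, we obtain
\[
\delta_k+r\varepsilon(m_\chi+\delta)-r(1+\varepsilon)\kappa\le\delta\le\delta_k .
\]
The function $\delta_k$ is of analytic type, and $m_\chi+\delta$ is $(C_0+C_1)\omega$-psh by \eqref{eqcurv} and Lemma \ref{lemsup}. Hence $\df_\omega(\delta)\le r(C_0+C_1)\varepsilon$.
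\end{proof}

Propositions \ref{proplow} and \ref{propup} together prove Proposition \ref{propmain}.

\section{The non-Archimedean determinant}\label{secNA}

In this section $X$ is projective, with function field $K$, and $F_K$ is the $K$-vector space of rational sections of $F$. Fix a divisor $D$ over $X$, lying on a projective modification, and let $t\in K$ satisfy $\ord_Dt=1$.

\begin{definition}
The \textbf{order of growth} of $0\neq f\in F_K$ along $D$ is
\[
\nu^h_D(f)=\nu_D\big(\log g(t^Nf)\big)-N ,
\]
where $N$ is so large that $t^Nf$ is regular at the generic point of $D$. We put $\nu_D^h(0)=+\infty$.
\end{definition}

We have $\nu^h_D(af)=\ord_Da+\nu^h_D(f)$ for $a\in K$, and $\nu^h_D(f+f')\ge\min\{\nu^h_D(f),\nu^h_D(f')\}$. So $e^{-\nu^h_D}$ is a non-Archimedean norm on $F_K$, and its balls form a filtration. The next result says that passing from $h$ to this norm commutes with taking the determinant.

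\begin{thm}\label{thmNA}
For every quasi-positive metric $h$ and every divisor $D$ over $X$,
\[
\nu_D(\delta_h)=\sup_{(f_1,\dots,f_r)}\Big(\sum_{i=1}^r\nu^h_D(f_i)-\ord_D(f_1\wedge\dots\wedge f_r)\Big),
\]
where the supremum is over all bases of $F_K$.
\end{thm}

The proof produces a good basis over a finite extension of $K$, and the following lemma lets us descend it.

\begin{lem}\label{lemtame}
Let $K'/K$ be a finite Galois extension. There are a basis $(b_j)$ of $K'$ over $K$, with dual basis $(b_j^*)$ for the trace form, and rational numbers $\lambda_j$, such that $w(b_j)\ge\lambda_j$ and $w(b_j^*)\ge-\lambda_j$ for every extension $w$ of $\ord_D$ to $K'$.
\end{lem}

\begin{proof}
Let $\cO_D\subset K$ be the valuation ring, $S$ its integral closure in $K'$, and $J$ the Jacobson radical of $S$. Then $tS=J^e$, where $e$ is the ramification index. As the residue field has characteristic zero, the inverse different is $J^{1-e}$.

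Lift a basis of $S/tS$ adapted to the $J$-adic filtration to an $\cO_D$-basis $(b_j)$ of $S$. Thus $b_j\in J^{l_j}$ with $0\le l_j<e$, and for $0\le l\le e$ the module $J^l$ is spanned by $tS$ and the $b_i$ with $l_i\ge l$. It follows that $\Tr(b_j^*\,t^{-1}J^{l_j+1})\subset\cO_D$. This means $b_j^*J^{l_j+1-e}\subset J^{1-e}$, that is, $b_j^*\in J^{-l_j}$. Take $\lambda_j=l_j/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNA}]
Hadamard's inequality $e^{\delta}|f_1\wedge\dots\wedge f_r|^2_{g_0}\le\prod_ig(f_i)$ shows that the left side is at least the right side. By Lemmas \ref{lemint} and \ref{lemLelong},
\[
\nu_D(\delta_k)\ge\nu_D(\delta)-A(D)/(ak).
\]
So it suffices to find, for each $k$, a basis for which the expression in the supremum is at least $\nu_D(\delta_k)$.

\medskip
Step 1: a basis over an extension. The sheaf $\cE_k$ is algebraic by GAGA. Choose an affine open set that meets the centre of $D$ and over which $F$ is trivialised, and choose generators $s=(s_j)$ of $\cE_k$ there. Then $s$ is a $K$-point of the representation $W$ of Lemma \ref{lemGIT}, outside the null cone. By \eqref{eqinv},
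\[
\nu_D(\delta_k)=\frac r{kd}\min_a\ord_DI_a(s).
\]
We apply semistable reduction in invariant theory: after a finite extension of a discretely valued field, a semistable point has a translate with semistable reduction (see \cite[Lemma 5.3]{MumStab} and \cite[Theorem A.8]{AHH}). After extracting a $k$-th root of a scalar and taking a Galois closure, we obtain a finite Galois extension $K'/K$, an extension $w$ of $\ord_D$, and $\gamma\in\GL_r(K')$, such that $s\circ\gamma$ has $w$-integral coefficients and $\min_aw(I_a(s\circ\gamma))=0$. Let $f'_1,\dots,f'_r\in F_K\otimes K'$ be the columns of $\gamma$. Since $I_a(s\circ\gamma)=(\det\gamma)^{kd/r}I_a(s)$, we have
\begin{equation}\label{eqwdet}
w(f_1'\wedge\dots\wedge f_r')=-\nu_D(\delta_k).
\end{equation}

Choose a smooth projective model of $K'$ mapping to $X$, on which every extension $w'$ of $\ord_D$ is $1/e$ times the order along a prime divisor. Define $\nu_{w'}$ on $F_K\otimes K'$ as $1/e$ times the order of growth along that divisor for the pulled back metric. Near a general point of the divisor, the map to the model containing $D$ has the form $(z_1,z')\mapsto(z_1^e,z')$, so $\nu_{w'}$ restricts to $\nu_D^h$ on $F_K$. The Galois group permutes the $\nu_{w'}$. Moreover $\nu_{w'}(f')\ge0$ if the coordinates of $f'$ are $w'$-integral, because $g\le g_0$.

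Each $s_j(f_i')$ is a coefficient of $s\circ\gamma$, and so is $w$-integral. As $g\le N_k$, we get $\nu_w(f'_i)\ge0$. By weak approximation, we can replace the $f'_i$ by vectors that are as close to them as we like at $w$, and are integral at all other extensions. This preserves \eqref{eqwdet}, and we now have
\[
\nu_{w'}(f'_i)\ge0\quad\text{for all $i$ and all }w'.
\]

\medskip
Step 2: descent. With $b_j$ as in Lemma \ref{lemtame}, put $f_{ij}=\Tr(b_jf'_i)\in F_K$. Then $\nu_D^h(f_{ij})\ge\lambda_j$ and $f'_i=\sum_jb_j^*f_{ij}$. Expanding $f'_1\wedge\dots\wedge f'_r$ and taking a term of least valuation, we find $j_1,\dots,j_r$ with
\[
\ord_D(f_{1j_1}\wedge\dots\wedge f_{rj_r})-\sum_i\lambda_{j_i}\le w(f_1'\wedge\dots\wedge f'_r)=-\nu_D(\delta_k).
\]
The vectors $f_{ij_i}$ form the required basis.
\end{proof}

\section{Summary of the main results}\label{secmain}

We return to an arbitrary compact K\"ahler manifold $X$. Given $B\ge0$, use \eqref{eqcurv} to fix K\"ahler forms $\eta_X$ and $\eta_Y$ such that $\delta_h\in\PSH(X,\eta_X/2)$ and $\varphi_h\in\PSH(Y,\eta_Y/2)$ for all metrics $h$ with curvature at least $-B\omega$.

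\begin{thm}\label{thmmain}
There is a constant $C$ such that every singular Hermitian metric $h$ on $E$ with curvature at least $-B\omega$ satisfies
\[
\df_\Omega(\varphi_h)\le\df_\omega(\delta_h)\le C\,\df_\Omega(\varphi_h)
\]
and
\[
\ell_{\eta_Y}(\varphi_h)\le C\,\ell_{\eta_X}(\delta_h)^{1/n},\qquad\ell_{\eta_X}(\delta_h)\le C\,\ell_{\eta_Y}(\varphi_h)^{1/(n+r-1)} .
\]
Moreover, the following are equivalent.
\begin{enumerate}
\item The metric $h$ is $\I$-good.
\item The metric $\det h$ is $\I$-good.
\item For every $\varepsilon>0$ there are $k$ and $\chi\in\PSH(X,\omega)$ such that $e^{\varepsilon\chi}N_k\le g\le N_k$ on almost every fibre of $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The first estimate is Proposition \ref{propmain}. The others follow from it by Proposition \ref{propmass}, applied on $(X,\eta_X)$ and $(Y,\eta_Y)$, and so does the equivalence of (1) and (2). Proposition \ref{proplow} shows that (2) implies (3), and (3) gives $\df_\Omega(\varphi_h)=0$ by definition.
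\end{proof}

In (3) the error is a function on $X$. The inequality can therefore be restricted to any subvariety of $Y$ that dominates $X$, which we use in part (3) of the next theorem.

\begin{thm}\label{thmops}
Let $h$ and $h'$ be quasi-positive metrics on nonzero vector bundles $E$ and $E'$ over $X$.
\begin{enumerate}
\item The metric $h\otimes h'$ is $\I$-good if and only if both $h$ and $h'$ are. The same holds for $h\oplus h'$.
\item For a nonzero partition $\lambda$ with at most $r$ parts, the induced metric on the Schur power $S^\lambda E$ is $\I$-good if and only if $h$ is.
\item Let $\pi:Z\to X$ be a surjective holomorphic map from a compact K\"ahler manifold, and let $\pi^*E\to Q$ be a generically surjective map to a nonzero vector bundle. If $h$ is $\I$-good, so is the induced metric on $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r'$ be the rank of $E'$. With the induced reference metrics,
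\[
\delta_{h\otimes h'}=r'\delta_h+r\delta_{h'},\qquad\delta_{h\oplus h'}=\delta_h+\delta_{h'},\qquad\delta_{S^\lambda h}=\frac{|\lambda|\operatorname{rk}S^\lambda E}{r}\,\delta_h .
\]
So (1) and (2) follow from Theorem \ref{thmmain}, Lemma \ref{lemsum} and Proposition \ref{propmass}.

For (3), let $\iota:Q^\vee\to\pi^*F$ be the dual map. The induced metric is dual to $g\circ\iota$. It is nondegenerate almost everywhere, and it is quasi-positive because $\pi^*\omega\le\omega_Z$ for a suitable K\"ahler form $\omega_Z$. Theorem \ref{thmmain}(3) gives
\[
e^{\varepsilon\pi^*\chi}\,N_k\circ\iota\le g\circ\iota\le N_k\circ\iota
\]
over almost every point of $Z$. On the projective bundle of lines in $Q^\vee$, the potential of $N_k\circ\iota$ is of analytic type; its ideal is defined by the image of $\pi^*\cE_k\to\Sym^kQ$. Since $\pi^*\chi\in\PSH(Z,\omega_Z)$ and $\varepsilon$ is arbitrary, the potential of $g\circ\iota$ has defect zero.
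\end{proof}

\section{From the determinant to Chern--Weil formulae}\label{secCW}

We first deduce the statement in the introduction. If \eqref{eqA} holds with positive value, then $\delta_h$ is $\I$-good by Theorem \ref{thmknown}(4) and (5). By Theorems \ref{thmmain} and \ref{thmops}, so are $h$, its Schur powers and its quotients. For each of them, the last assertion of Proposition \ref{propmass} and Theorem \ref{thmknown}(4) give \eqref{eqB}. The converse follows in the same way, exchanging the roles of $\delta_h$ and $\varphi_h$.

The same argument counts the sections of $S^{k\lambda}E$ for any partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$. Let $\pi:Z\to X$ be the bundle of complete flags $F_1\subset\dots\subset F_r=\pi^*F$, and let $m=\dim Z$. With $\lambda_{r+1}=0$, put
\[
L_\lambda=\bigotimes_{i=1}^r(\det F_i^\vee)^{\lambda_i-\lambda_{i+1}},
\]
so that $\pi_*L_\lambda^k=S^{k\lambda}E$. Let $h_\lambda$ be the metric that $h$ induces on $L_\lambda$.

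\begin{cor}
Suppose that $h$ is Griffiths semipositive and that $\det h$ is $\I$-good. Then the subsheaves $\pi_*(L_\lambda^k\otimes\I(h_\lambda^k))\subset S^{k\lambda}E$ satisfy
\[
\lim_{k\to\infty}\frac{m!}{k^m}\,h^0\big(X,\pi_*(L_\lambda^k\otimes\I(h_\lambda^k))\big)=\int_Zc_1(L_\lambda,h_\lambda)^m .
\]
\end{cor}

\begin{proof}
Each $\det F_i^\vee$ is a quotient of $\pi^*\Lambda^iE$, so its metric is semipositive, and it is $\I$-good by Theorems \ref{thmmain} and \ref{thmops}. Hence $h_\lambda$ is $\I$-good by Lemma \ref{lemsum}. Apply Proposition \ref{propmass} and Theorem \ref{thmknown}(4).
\end{proof}

Finally we consider all the Chern--Weil integrals of $h$. Let $j=(j_1,\dots,j_l)$ be positive integers with sum $n$, and let $Y^{(l)}$ be the $l$-fold fibre product of $Y$ over $X$, with projections $\mathrm{pr}_i$. For $h$ Griffiths semipositive, put
\[
S_j(h)=\int_{Y^{(l)}}\bigwedge_{i=1}^l\big(\mathrm{pr}_i^*\theta_{\varphi_h}\big)^{r-1+j_i}.
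\]
If $h$ is a smooth metric outside a proper analytic set, this is, up to the sign $(-1)^n$, the integral of the product $s_{j_1}(E,h)\cdots s_{j_l}(E,h)$ of Segre forms over the complement. Every Chern polynomial of degree $n$ is a linear combination of such products.

\begin{cor}\label{corgrowth}
Let $X$ be projective, and let $h$ and $h'$ be Griffiths semipositive metrics on $E$, with duals $g$ and $g'$. Suppose that $\det h$ is $\I$-good and that $\nu^{h'}_D\ge\nu^h_D$ on $F_K$ for every divisor $D$ over $X$. Then for every $\varepsilon>0$ there is $\chi\in\PSH(X,\omega)$ with
\[
e^{\varepsilon\chi}g'\le g,
\]
and $S_j(h')\le S_j(h)$ for all $j$. In particular, two $\I$-good metrics with the same orders of growth have the same integrals $S_j$.
\end{cor}

\begin{proof}
Let $h''$ be the Griffiths semipositive metric dual to $g''=g+g'$. Its orders of growth are $\min\{\nu_D^h,\nu_D^{h'}\}=\nu_D^h$. By Theorem \ref{thmNA}, $\nu_D(\delta_{h''})=\nu_D(\delta_h)$ for all $D$. Since $\df_\omega(\delta_h)=0$, Lemma \ref{lemmax} gives $\chi\in\PSH(X,\omega)$ with $\delta_{h''}+\varepsilon\chi\le\delta_h$. Lemma \ref{lemlin}, applied to $g\le g''$, now gives
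\[
g'\le g''\le e^{\delta_{h''}-\delta_h}g\le e^{-\varepsilon\chi}g .
\]
Thus $\varphi_{h'}+\varepsilon p^*\chi\le\varphi_h$, and both sides are $(\theta+\varepsilon p^*\omega)$-psh. Theorem \ref{thmknown}(1) on $Y^{(l)}$ and multilinearity give
\[
S_j(h')\le\int_{Y^{(l)}}\bigwedge_{i=1}^l\big(\mathrm{pr}_i^*(\theta_{\varphi_h}+\varepsilon p^*\omega)\big)^{r-1+j_i},
\]
and the right side tends to $S_j(h)$ as $\varepsilon\to0$.
\end{proof}

\end{document}
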